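\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ul}{{\mathsf U}}
\newcommand{\ul}{{\mathsf u}}
\newcommand{\bc}{\mathsf{block}}
\newcommand{\Nt}{{\widetilde{\mathcal N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\bullet}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\End}{End}
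\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\For}{Forget}
\DeclareMathOperator{\real}{real}

\begin{document}

\title[A projective generator on the Springer resolution]
{The small quantum group and a projective generator on the Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In \cite{BL} Bezrukavnikov and Lachowska deduce from \cite{ABG} a
description of the derived category of the principal block of the small
quantum group by coherent sheaves on the Springer resolution $\Nt$, and
compute the Hochschild cohomology algebra of this block. Starting from the
same theorem of \cite{ABG}, we give a simpler proof of both results. An
induction on length lifts a projective generator of the block to a complex
$\cP$ of sheaves on $\Nt$. Morita theory for $\cP$ then gives the first
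result, and Morita theory for $\cP\boxtimes\cP^\vee$ gives the second. We need
neither de-equivariantization of derived categories, nor the quantum group of
$\g\oplus\g$, nor convolution of bimodules.
\end{abstract}

\maketitle

\tableofcontents

\section{Quantum algebras and their modules}

\subsection{Notations}
Our setting is that of \cite{BL}. The ground field $\kk$ is algebraically
closed of characteristic zero. We fix an adjoint semisimple group $G$ with Lie
algebra $\g$, Borel subgroup $B$ and root lattice $\Y$. We also fix a root of
unity of odd order $l$, where $l$ exceeds the Coxeter number, is prime to the
index of connection, and is prime to $3$ if $\g$ has a factor of type $G_2$.

These data define the Lusztig quantum algebra $\Ul$ and its finite dimensional
Hopf subalgebra $\ul$, the small quantum group \cite{L2}. We write
$\Rep(\Ul)$ for finite dimensional $\Y$-graded $\Ul$-modules, and $\Rep(\ul)$,
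$\Rep(G)$ for finite dimensional representations of $\ul$ and $G$. The blocks
of the trivial module are denoted by $\bc(\Ul)\subset\Rep(\Ul)$ and
$\bc(\ul)\subset\Rep(\ul)$. For $V\in\Rep(G)$, its pull-back under the quantum
Frobenius map is $V^\phi\in\Rep(\Ul)$; the algebra $\ul$ acts on it trivially.

\subsection{Restriction to the small quantum group}\label{facts}
We use the following standard properties of the restriction functor
$\Res:\Rep(\Ul)\to\Rep(\ul)$, see \cite{L1}, \cite{APW}, \cite{AG}.

\begin{enumerate}
\item[(a)] Objects of $\Rep(\Ul)$ have projective covers, and $\Res$ preserves
projectivity. Projective and injective $\ul$-modules coincide, as they do for
any finite dimensional Hopf algebra.

\item[(b)] A simple $\Ul$-module restricts to a multiple of a simple
$\ul$-module. The simple $\ul$-modules obtained in this way from $\bc(\Ul)$
are exactly those of $\bc(\ul)$.\footnote{Here is the reason for the second
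assertion. By (a), the finite set of simple $\ul$-modules so obtained contains
all composition factors of the projective covers of its members. Since $\ul$
is self-injective, this set is a union of blocks. It is a single block because
$\Ext^1_\Ul\subset\Ext^1_\ul$ by \eqref{isot}.}

\item[(c)] For $M,N\in\Rep(\Ul)$ the space $\Hom_\ul(M,N)$ is naturally a
$G$-module, and $\Hom_G(V,\Hom_\ul(M,N))=\Hom_\Ul(V^\phi\otimes M,N)$.
\end{enumerate}
Applying (c) to a projective resolution of $M$, we get
\begin{equation}\label{isot}
\Ext^n_\ul(M,N)=\bigoplus_V V\otimes\Ext^n_\Ul(V^\phi\otimes M,N),
\end{equation}
where $V$ runs over the irreducible representations of $G$.

\section{From coherent sheaves to $\ul$-modules}

\subsection{The functor for $\Ul$}\label{secF}
Let $\Nt=T^*(G/B)$, with $t\in\Gm$ acting on the fibers by $t^2$. For a smooth
variety $Z$ with a $\Gm$-action put $D(Z)=D^bCoh^{\Gm}(Z)$, and put
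$D^G=D^bCoh^{G\times\Gm}(\Nt)$. Let $z$ be the tautological character of
$\Gm$. In any of these categories we set
$$X\sh{m}=z^m\otimes X[-m].$$
The following theorem of Arkhipov, Bezrukavnikov and Ginzburg
(\cite{ABG}, Corollary 1.4.4 and \S 3) is also the starting point of
\cite{BL}.

\begin{theorem}\label{F}
There is a triangulated functor $F:D^G\to D^b\bc(\Ul)$ with the following
properties.
\begin{enumerate}
\item $F(z^i\otimes X)\cong F(X)[i]$ naturally in $X$; equivalently,
$F\circ\sh{1}\cong F$.
\item For all $X,Y$ the map
$\bigoplus_{m\in\Z}\Hom(X,Y\sh{m})\to\Hom(FX,FY)$ is bijective.
\item The target is generated, as a triangulated category, by the image of
$F$.
\item There are isomorphisms $F(V\otimes X)\cong V^\phi\otimes FX$, natural in
$X$ and in $V\in\Rep(G)$, and compatible with tensor products in $\Rep(G)$ and
with (1).
\end{enumerate}
\end{theorem}

The same corollary of \cite{ABG} says that $F(\cO_\Nt(\lambda))$, for
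$\lambda\in\Y$, is the derived induction $\RInd(l\lambda)$ from the quantum
Borel subalgebra. Let $L\in\bc(\Ul)$ be simple. Its highest weight is
$w(l\lambda+\rho)-\rho$ for some $\lambda\in\Y$ and some $w$ in the Weyl
group, where $\rho$ is the half-sum of the positive roots. By the weak form of
the Borel--Weil--Bott theorem (\cite{An}, \cite[\S 3.5]{ABG}), the object
$X=\cO_\Nt(\lambda)$ satisfies the following condition:
\begin{equation}\label{BW}
\parbox{0.82\textwidth}{$L$ occurs exactly once as a composition factor of
$\bigoplus_iH^i(FX)$, and all the other factors have smaller highest weight.}
\end{equation}

The functor $F$ is built in \cite{ABG} from derived functors between
categories of DG modules, so it lifts to filtered derived categories. We use
this once, and Remark \ref{blackbox} shows how to do without it.

\subsection{The functor for $\ul$}
The first main result of \cite{BL} is the following.

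\begin{theorem}\label{Fu}
There is a triangulated functor $F_u:D(\Nt)\to D^b\bc(\ul)$ which has
properties (1--3) of Theorem \ref{F} and makes the square
$$\begin{CD}
D^bCoh^{G\times\Gm}(\Nt) @>{F}>> D^b\bc(\Ul)\\
@V{\For}VV @VV{\Res}V\\
D^bCoh^{\Gm}(\Nt) @>{F_u}>> D^b\bc(\ul)
\end{CD}$$
commute up to a natural isomorphism.
\end{theorem}

The proof occupies the next three subsections. For $X,Y\in D(Z)$ we write
$$\HOM^n(X,Y)=\bigoplus_{m\in\Z}\Hom_{D(Z)}(X,Y\sh{m}[n]).$$
Thus $\HOM^\bu(X,Y)$ is the non-equivariant space $\Ext^\bu_Z(X,Y)$, graded by
the sum of the cohomological degree and the $\Gm$-degree $m$. When we apply
$\HOM$ to objects of $D^G$, we first forget their $G$-equivariance.

\subsection{Lifting modules to sheaves}
A \emph{lift} of a module $M\in\bc(\Ul)$ is an object $X\in D^G$ with
$FX\cong M$.

\begin{lemma}\label{lift}
a) All simple and all projective objects of $\bc(\Ul)$ have lifts.

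b) The lifts of simple modules generate $D^G$ as a triangulated category. The
lifts of arbitrary modules form the heart $\cH^G$ of a bounded $t$-structure
on $D^G$.
\end{lemma}

\begin{proof}
Let $H^a$ be the lowest nonzero cohomology of $FX$, and suppose that a simple
submodule $L'\subset H^a$ has a lift $S$. Then
$\Hom(L'[-a],FX)=\Hom(L',H^a)\ne0$, so by (2) there is a morphism
$f:S\sh{m}[-a]\to X$ with $F(f)\neq0$. Since $L'$ is simple, $F(f)$ embeds it
in $H^a$. Replacing $X$ by the cone of $f$ therefore \emph{removes} one factor
$L'$ from $H^a$ and leaves the other cohomology of $FX$ unchanged. Dually, a
simple quotient of the highest nonzero cohomology $H^b$ can be removed if it
has a lift.

a) We lift a simple module $L$ by induction on its highest weight. Among the
objects $X$ satisfying \eqref{BW}, choose one for which $\bigoplus_iH^i(FX)$
has minimal length. The factors other than $L$ have lifts, and none of them can
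be removed. Hence the socle of $H^a$ and the top of $H^b$ are both equal to
$L$. As $L$ occurs only once, this forces $a=b$ and $H^a=L$. So $X[a]$ lifts
$L$.

Now let $P$ be the projective cover of $L$. Among the nonzero quotients of $P$
having a lift, choose one of maximal length, say $M=FX$. If $M\ne P$, then
$\Ext^1(M,L')\neq0$ for some simple module $L'=FS$. By (2) there is a morphism
$f:X\to S\sh{m}[1]$ with $F(f)\ne0$. The cone of $f$, shifted by $[-1]$, lifts
a non-split extension of $M$ by $L'$. Such an extension still has top $L$, so
it is a quotient of $P$ longer than $M$. This contradiction shows that $M=P$.

b) By (a), we can remove all composition factors of the cohomology of $FX$ one
by one, starting from the lowest degree. We end with the zero object, since by
(2) $F$ kills no other. This proves the first claim. If we stop once the
degrees $\le0$ are exhausted, we get a triangle $X'\to X\to X''$ with
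$FX'\in D^{\le0}$ and $FX''\in D^{>0}$. Together with (2), this shows that the
preimage under $F$ of the standard $t$-structure is a bounded $t$-structure.
\end{proof}

\begin{lemma}\label{compare}
For $X,Y\in\cH^G$ there are isomorphisms $\HOM^n(X,Y)\cong\Ext^n_\ul(FX,FY)$.
For $n=0$ they respect composition, and send a morphism $f$ of $\cH^G$ to
$F(f)$.
\end{lemma}

\begin{proof}
Since $G$ is reductive, we have the isotypic decomposition
$$\HOM^n(X,Y)=\bigoplus_V V\otimes\bigoplus_m
\Hom_{D^G}(V\otimes X,Y\sh{m}[n]).$$
Properties (2) and (4) identify it with \eqref{isot}. For $n=0$ the tensor
$v\otimes f$ stands, on either side, for the morphism
$[v,f]=f\circ(v\otimes\mathrm{id})$. Thus our map is $[v,f]\mapsto[v,F(f)]$,
and by naturality in $V$ this formula holds for reducible $V$ as well. On both
sides composition is given by
$$[w,g]\circ[v,f]=[w\otimes v,\ g\circ(\mathrm{id}\otimes f)],$$
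and $F$ preserves this expression by (4).
\end{proof}

\subsection{A graded Morita lemma}
We recall three general facts. A \emph{thick} subcategory is a triangulated
subcategory closed under direct summands.

\begin{enumerate}
\item[(T1)] Let $\Sigma$ be a full additive subcategory of a triangulated
category. Suppose that $\Sigma$ is semisimple abelian and
$\Hom(\Sigma,\Sigma[n])=0$ for $n<0$. Then the iterated extensions of objects
of $\Sigma$ form the heart of a bounded $t$-structure on the triangulated
subcategory generated by $\Sigma$ \cite[1.3.13--1.3.14]{BBD}. This subcategory
is thick \cite{LC}.

\item[(T2)] Let $\cH$ be the heart of a bounded $t$-structure on the bounded
derived category $\cT$ of an abelian category. The inclusion of $\cH$ extends
to a triangulated functor $\real:D^b(\cH)\to\cT$. It is an equivalence if
every object of $\cH$ is a quotient of some $Q\in\cH$ with $\Hom(Q,\cH[n])=0$
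for all $n>0$. The functors $\real$ commute with $t$-exact functors which lift
to filtered derived categories. See \cite[\S 3.1]{BBD} and
\cite[Appendix, Lemma A7.1]{Bei}.

\item[(T3)] If $\cL$ is an ample equivariant line bundle on a smooth
$\Gm$-variety $Z$, then the sheaves $z^m\otimes\cL^n$, $m,n\in\Z$, generate
$D(Z)$ as a thick subcategory. Indeed, every equivariant coherent sheaf has a
left resolution by finite sums of these sheaves. Since $Z$ is smooth, the
sheaf is a direct summand of a long enough finite piece of the resolution.
\end{enumerate}

Call a pair $(\cP,\cS)$ of objects of $D(Z)$ \emph{adapted} if:
\begin{enumerate}
\item[(i)] $\HOM^n(\cP,\cP\oplus\cS)=0$ for $n\ne0$, and $\HOM^n(\cS,\cS)=0$
for $n<0$;
\item[(ii)] the algebra $\HOM^0(\cS,\cS)$ is semisimple, and $\HOM^0(\cP,\cS)$
is a faithful finite dimensional module over it;
\item[(iii)] the objects $\cS\sh{m}$ generate $D(Z)$ as a thick subcategory.
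\end{enumerate}

\begin{lemma}\label{Morita}
Let $(\cP,\cS)$ be an adapted pair. Put $A=\HOM^0(\cP,\cP)$, and let
$\cH\subset D(Z)$ consist of the objects $X$ with $\HOM^n(\cP,X)=0$ for
$n\neq0$.

a) The category $\cH$ is the heart of a bounded $t$-structure, and
$\real:D^b(\cH)\to D(Z)$ is an equivalence. The algebra $A$ is finite
dimensional, and $\HOM^0(\cP,-)$ identifies $\cH$ with the category of finite
dimensional graded right $A$-modules.

b) Let $\Phi_\cP:D(Z)\to D^b(\mathrm{mod}\text{-}A)$ be $\real^{-1}$ followed
by forgetting the grading. Then $\Phi_\cP$ has properties (1--3) of Theorem
\ref{F}.
\end{lemma}

\begin{proof}
a) Let $\Sigma$ consist of the summands of finite sums of the objects
$\cS\sh{m}$. The functor $\HOM^0(\cS,-)$ identifies $\Sigma$ with finitely
generated graded projective modules over a semisimple algebra, so $\Sigma$ is
semisimple abelian. By (i), (iii) and (T1), the iterated extensions of its
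objects form the heart $\cH'$ of a bounded $t$-structure on $D(Z)$.

By (i) we have $\cH'\subset\cH$. Hence $T=\HOM^0(\cP,-)$ is exact on $\cH'$,
and $\HOM^n(\cP,X)=T(H^nX)$ for every $X\in D(Z)$, where $H^n$ refers to the
new $t$-structure. An indecomposable object of $\Sigma$ has the form
$e\cS\sh{m}$ for an idempotent $e\neq0$. By (ii), $T$ sends it to a nonzero
finite dimensional space. By exactness the same holds for every nonzero object
of $\cH'$. It follows that $\cH'=\cH$, and in particular $\cP\in\cH$.

Thus the objects $\cP\sh{m}$ are projective generators of the finite length
category $\cH$, and $T$ is the usual Morita equivalence. These objects also
satisfy the hypothesis in (T2), so $\real$ is an equivalence.

b) The functor $\real$ commutes with $\sh{1}$, and $T$ takes $\sh{1}$ to the
shift of grading. This gives (1). Computing morphisms by graded projective
resolutions gives (2). Finally, (3) holds because every simple module over a
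finite dimensional graded algebra admits a grading \cite{GG}.
\end{proof}

\subsection{Proof of Theorem \ref{Fu}}\label{proofFu}
By \S\ref{facts}(b), there is a semisimple module $L\in\bc(\Ul)$ such that the
semisimple module $\Res L$ contains all simple objects of $\bc(\ul)$. Let $P$
be the projective cover of $L$. Then $\Res P$ is a projective generator of
$\bc(\ul)$. By Lemma \ref{lift} we can choose lifts $\cS$ of $L$ and $\cP$ of
$P$.

We claim that $(\cP,\cS)$ is an adapted pair in $D(\Nt)$. Conditions (i) and
(ii) follow from Lemma \ref{compare}; the algebra $\End_\ul(L)$ acts
faithfully on $\Hom_\ul(P,L)$ because $P$ maps onto $L$. To check (iii), let
$S$ be any lift of a simple module. Then $\Res FS$ is a summand of a multiple
of $\Res L$. By Lemma \ref{compare} we can write $\mathrm{id}_S=\sum g_jf_j$
with $f_j\in\HOM^0(S,\cS)$ and $g_j\in\HOM^0(\cS,S)$. The degree zero part of
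this equality exhibits $S$, in $D(\Nt)$, as a summand of a finite sum of
objects $\cS\sh{m}$. By Lemma \ref{lift}(b), the thick subcategory generated
by the $\cS\sh{m}$ therefore contains $\For(D^G)$. In particular it contains
all the sheaves $z^m\otimes\cL^n$, where $\cL$ is the pull-back to $\Nt$ of
the anticanonical bundle of $G/B$. This bundle is ample, so (T3) gives (iii).

By Lemma \ref{compare} we have $A=\HOM^0(\cP,\cP)=\End_\ul(P)$. Hence
$-\otimes_AP$ is an equivalence $\mathrm{mod}\text{-}A\to\bc(\ul)$, and by
Lemma \ref{Morita} the functor
$$F_u(X)=\Phi_\cP(X)\otimes_AP$$
has properties (1--3).

It remains to check that the square commutes. By Lemma \ref{compare} the
functor $\For$ sends $\cH^G$ to $\cH$, and for $X\in\cH^G$ we have natural
isomorphisms
$$F_u(\For X)\cong\Hom_\ul(P,FX)\otimes_AP\cong\Res FX.$$
Denote this exact functor on $\cH^G$ by $E$. Applying (T2) to $\For$ and to
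$F$, we get
$$F_u\circ\For\circ\real\;\cong\;D^b(E)\;\cong\;\Res\circ F\circ\real.$$
So it suffices to see that $\real:D^b(\cH^G)\to D^G$ is an equivalence. Given
$X\in\cH^G$, let $Q$ lift the projective cover of $FX$. By (2) the surjection
$FQ\to FX$ is a finite sum of maps $F(f_m)$ with $f_m:Q\sh{m}\to X$. Since $F$
is exact and faithful on $\cH^G$, the $f_m$ define an epimorphism
$\bigoplus Q\sh{m}\to X$. By (2) again, $\Hom(Q\sh{m},\cH^G[n])=0$ for $n>0$.
Thus (T2) applies. \qed

\begin{remark}\label{blackbox}
The filtered lifting of $F$ served only to identify $F$ with the functor
$F'=D^b(F|_{\cH^G})\circ\real^{-1}$, for which the square commutes by
construction. Even without this identification, $F'$ satisfies Theorem
\ref{F}. It has properties (1) and (4) because $\real$ commutes with $\sh{1}$
and with the action of $\Rep(G)$. It has (2) because morphisms can be computed
from resolutions by lifts of projectives, and (3) because simple modules have
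lifts. So the existence of a pair of functors as in Theorems \ref{F} and
\ref{Fu} follows from (1--4) and \eqref{BW} alone. The next section does not
use the square.
\end{remark}

\subsection{Connection to earlier work}
In \cite{BL} the functor $F_u$ is obtained by describing both lower categories
of the square as categories of $\cO(G)$-modules in derived categories of
ind-objects, following \cite{AG}. A second approach is sketched there, based
on localization for the De Concini--Kac algebra, DG schemes and Koszul
duality. All that we retain from the first approach is the decomposition into
isotypic components in Lemma \ref{compare}.

The existence of lifts is known. It is contained in the description of $D^G$
by a mixed version of $\bc(\Ul)$ in \cite{ABG}, and lifts of all tilting
modules are found in \cite{Be} using purity of intersection cohomology. The
purpose of Lemma \ref{lift} is to obtain the lifts we need directly from (2)
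and \eqref{BW}. Lemma \ref{Morita} is a graded variant of the familiar
construction of a $t$-structure from a simple-minded collection \cite{Al},
\cite{KY}. Its heart is a graded version of $\bc(\ul)$ in the sense of
\cite[\S 4.3]{BGS}. For restricted enveloping algebras, graded versions of
this kind are studied geometrically in \cite{Ri}.

\section{Hochschild cohomology of the block}

\subsection{The result}
Let $\ul_0$ be the direct factor of the algebra $\ul$ whose module category is
$\bc(\ul)$. For a $\Gm$-equivariant sheaf $\cE$ on $\Nt$ put
$H^i(\cE)^k=H^i(\Nt,z^k\otimes\cE)^{\Gm}$. As in \cite{BL}, functions which
are linear along the fibers have degree $k=2$. The second main result of
\cite{BL} is the following.

\begin{theorem}\label{Hoch}
The algebra $\HH^\bu(\ul_0)$ is isomorphic to $H^\bu(\Nt,\Lambda^\bu T_\Nt)$,
with the product induced by exterior multiplication of polyvector fields.
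Under this isomorphism
$$\HH^s(\ul_0)\cong\bigoplus_{i+j+k=s}H^i(\Lambda^jT_\Nt)^k.$$
\end{theorem}

The case $s=0$ reads as follows.

\begin{corollary}
The center of $\ul_0$ is isomorphic to the algebra
$\bigoplus_{i+j+k=0}H^i(\Lambda^jT_\Nt)^k$.
\end{corollary}

Like \cite{BL}, we use the multiplicative Hochschild--Kostant--Rosenberg
theorem. Let $\delta:\Nt\to\Nt\times\Nt$ be the diagonal. There is a
$\Gm$-equivariant isomorphism of graded algebras with components
\begin{equation}\label{HKR}
\Ext^q_{\Nt\times\Nt}(\delta_*\cO,\delta_*\cO)\cong
\bigoplus_{i+j=q}H^i(\Nt,\Lambda^jT_\Nt).
\end{equation}
It is the HKR map twisted by the square root of the Todd class. This map is
multiplicative for every smooth variety, by a theorem of Kontsevich and
Calaque--Van den Bergh \cite[Corollary 1.5]{CV}. It is equivariant because it
commutes with automorphisms of the variety. The latter point is spelled out in
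\cite{He}, where the twist is also shown to be trivial for $\Nt$.

\subsection{The proof}
We keep the notation of \S\ref{proofFu}, and apply Lemma \ref{Morita} to
$\Nt\times\Nt$ with the diagonal action of $\Gm$.

We first dispose of signs. The element $-1\in\Gm$ acts trivially on $\Nt$, so
every $X\in D^G$ is a sum $X^+\oplus X^-$ of an even and an odd part. The even
object $X^+\oplus X^-\sh{1}$ has the same image under $F$ as $X$. We may
therefore take $\cP$ and $\cS$ to be even. Between even objects only even $m$
contribute to $\HOM^\bu$. In particular the elements of $\HOM^0$ have even
cohomological degree, and no signs arise in the identifications below.

Write $X^\vee=R\underline{\Hom}(X,\cO)$. This is an anti-equivalence of
$D(\Nt)$, and $\HOM^n(X^\vee,Y^\vee)=\HOM^n(Y,X)$. Since $\ul$ is
self-injective, $\Res P$ is an injective cogenerator of $\bc(\ul)$. Hence
$\Ext^n_\ul(L,P)=0$ for $n\ne0$, and $\End_\ul(L)$ acts faithfully on
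$\Hom_\ul(L,P)$. By Lemma \ref{compare} the pair $(\cP^\vee,\cS^\vee)$ is
adapted, and its algebra is $A^{op}$.

It follows that $(\cP\boxtimes\cP^\vee,\ \cS\boxtimes\cS^\vee)$ is an adapted
pair in $D(\Nt\times\Nt)$, with algebra $A\otimes A^{op}$. Indeed, conditions
(i) and (ii) are inherited from the two factors by the K\"unneth formula
$$\HOM^n(X\boxtimes X',Y\boxtimes Y')=
\bigoplus_{p+q=n}\HOM^p(X,Y)\otimes\HOM^q(X',Y').$$
By condition (iii) for the factors, the thick subcategory generated by the
objects $(\cS\boxtimes\cS^\vee)\sh{m}$ contains all external products. Among
these are the sheaves $z^m\otimes(\cL\boxtimes\cL)^n$, so (T3) gives (iii).

Lemma \ref{Morita} now provides a functor $\Phi=\Phi_{\cP\boxtimes\cP^\vee}$
from $D(\Nt\times\Nt)$ to the derived category of $A$-bimodules, with
properties (1--3). By adjunction,
$$\HOM^n(X\boxtimes Y^\vee,\delta_*\cO)=\HOM^n(X\otimes Y^\vee,\cO)
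=\HOM^n(X,Y),$$
naturally in $X$ and $Y$. Take $X=Y=\cP$. The right hand side vanishes for
$n\ne0$. For $n=0$ it equals $A$, and by naturality $a\otimes b^\vee$ acts on
it by $f\mapsto bfa$. Thus $\delta_*\cO$ lies in the heart, and
$\Phi(\delta_*\cO)$ is the regular bimodule $A$.

By property (2), $\Phi$ induces an isomorphism of graded algebras
$$\HOM^\bu(\delta_*\cO,\delta_*\cO)\cong\Ext^\bu_{A\otimes A^{op}}(A,A)
=\HH^\bu(A).$$
The right hand side is $\HH^\bu(\ul_0)$, since $A$ and $\ul_0$ are Morita
equivalent. The degree $s$ part of the left hand side is
$$\bigoplus_{q+k=s}
\Ext^q_{\Nt\times\Nt}(\delta_*\cO,z^k\otimes\delta_*\cO)^{\Gm}.$$
Applying \eqref{HKR} we obtain Theorem \ref{Hoch}. \qed

\begin{remark}
In \cite{BL} the functor on $\Nt\times\Nt$ comes from Theorem \ref{Fu} for
$\g\oplus\g$. One then has to prove that the image of $\delta_*\cO$ is
invertible under convolution, and to correct the functor by an autoequivalence
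of the derived category of bimodules. Using $\cP^\vee$ on the second factor
removes these steps. This device is borrowed from tilting theory: for a
tilting object $T$, Buchweitz and Hille \cite{BH} use the external product of
$T$ with its dual to compare the Hochschild cohomology of a scheme with that
of $\End(T)$. Our $\cP$ is not a tilting object, since it does not generate
$D(\Nt)$. This is why the second object $\cS$ is needed.
\end{remark}

\end{document}
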